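# The time-dependent ghost effect from the Boltzmann equation, for temperature variations of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the diffusive scaling, a gas whose temperature varies by order one is formally described by the ghost-effect system, which contains a thermal stress absent from the Navier–Stokes equations. We justify this limit on the three-dimensional torus for well-prepared data. The result holds for every smooth solution of the limit system, with no smallness, symmetry or monotonicity assumption. The hydrodynamic fields converge at rate $\varepsilon^2$, uniformly for all time when the fluid solution is global with bounded derivatives. The main tool is a hypocoercive norm depending on the Knudsen number $\varepsilon$.

## 1. Introduction

### 1.1 The problem

We consider
$$\partial_tF+\varepsilon^{-1}v\cdot\nabla F=\varepsilon^{-2}Q(F,F),\qquad x\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3,\quad v\in\mathbb R^3,\tag{1.1}$$
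where $\nabla=\nabla_x$. The operator $Q=Q^+-Q^-$ is symmetric and bilinear, with
$$Q(F,F)=\iint_{\mathbb R^3\times\mathbb S^2}\mathfrak B\,(F'F'_*-FF_*)\,dv_*d\omega,\qquad \mathfrak B=|v-v_*|^\gamma\,\mathsf b\Big(\frac{|\omega\cdot(v-v_*)|}{|v-v_*|}\Big),$$
and $v-v'=v_*'-v_*=((v-v_*)\cdot\omega)\omega$. We assume $0\le\gamma\le1$ and $0<\mathsf b(r)\le Cr$ on $(0,1]$. This includes hard spheres.

Given a temperature $\theta(t,x)>0$, put
$$\rho=1/\theta,\qquad M=\rho\,(2\pi\theta)^{-3/2}e^{-|v|^2/2\theta},\qquad \mathcal Lf=-2Q(M,f).$$
The pressure $\rho\theta$ is normalized to $1$; another constant can be absorbed into $\mathfrak B$. Write $\langle\psi,f\rangle=\int\psi f\,dv$, denote the traceless part of a matrix by $^\circ$, and set $\mathbb Du=(\nabla u+\nabla u^T)^\circ$. Define
$$A=\tfrac12(|v|^2-5\theta)v,\quad B=(v\otimes v)^\circ,\quad \hat A=M^{-1}\mathcal L^{-1}(AM),\quad \hat B=M^{-1}\mathcal L^{-1}(BM),$$
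and the positive functions of $\theta$
$$\kappa=\frac1{3\theta^2}\int A\cdot\hat A\,M\,dv,\qquad \eta=\frac1{10}\int B:\hat B\,M\,dv,\qquad \mu=\eta/\theta .$$
The **ghost-effect system** is
$$\begin{gathered}\rho\theta=1,\qquad \partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \tfrac52\operatorname{div}u=\operatorname{div}(\kappa\nabla\theta),\\ \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla\pi=\operatorname{div}(\mu\,\mathbb Du-\tau).\end{gathered}\tag{1.2}$$
The expected expansion is $F\approx M+\varepsilon F_1$, with
$$F_1=\rho\,(u\cdot v)M+F_1^\perp,\qquad F_1^\perp=-\theta^{-2}M\hat A\cdot\nabla\theta .$$
The thermal stress is
$$\tau:=\langle\hat B,\,Q(F_1^\perp,F_1^\perp)-v\cdot\nabla F_1^\perp\rangle=\tau_1(\theta)(\nabla^2\theta)^\circ+\tau_2(\theta)(\nabla\theta\otimes\nabla\theta)^\circ ,$$
the second form following from isotropy. The physical velocity $\varepsilon u$ vanishes in the limit, yet it transports the limiting temperature. This is Sone's "ghost effect".

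### 1.2 Previous results

The stationary system is due to Kogan, Galkin and Fridlender [15] and to Sone [19]. The time-dependent system was derived formally by De Masi, Esposito and Lebowitz [6], Bobylev [3], and Bardos, Levermore, Ukai and Yang [2]. Levermore, Sun and Trivisa [16] proved local well-posedness in the whole space.

To my knowledge, the best rigorous derivations are the following.

- If the temperature varies only by $O(\varepsilon)$, the limit is the incompressible Navier–Stokes–Fourier system. This case is well understood; see for example [4, 6].
- Huang, Wang, Wang and Yang [14] treated a time-dependent planar flow on the line. The profile is a diffusion wave, and the proof uses the sign of its derivative.
- Esposito, Guo, Marra and Wu [9, 10] treated the stationary problem in three-dimensional bounded domains, for temperature variations that are small but independent of $\varepsilon$.

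The authors of [10] state that, apart from [14], "there are no rigorous results in the time dependent case, not even on the torus". We solve the problem on the torus, without the smallness needed in the stationary theory.

### 1.3 New results

For $b>0$, let $H_b$ and $H_b^\pm$ be the spaces of functions of $v$ with norms
$$|f|_b=\|e^{b|v|^2}f\|_{L^2},\qquad |f|_{b,\pm}=|\langle v\rangle^{\pm\gamma/2}f|_b .$$
Fix $0<a<1/(4\sup\theta)$. Let $\|\cdot\|_s$ and $\|\cdot\|_{s,\pm}$ be the norms of $H^s(\mathbb T^3;H_a)$ and $H^s(\mathbb T^3;H_a^\pm)$. Set
$$X^s_T=C([0,T];H^s(H_a))\cap L^2(0,T;H^s(H_a^+)),\qquad Y^s_T=L^2(0,T;H^s(H_a^-)).$$
Section 3 constructs functions $F_2,F_3,\dots$ independent of $\varepsilon$. With $F_0=M$, put $F^N=\sum_{k=0}^N\varepsilon^kF_k$.

**Theorem 1.** *Let $(\theta,u,\pi)$ be any $C^\infty$ solution of (1.2) on $[0,T]\times\mathbb T^3$ with $\theta>0$. Let $s\ge2$ and $N\ge6s+6$ be integers. For all sufficiently small $\varepsilon$ there are nonnegative data with*
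$$\|F_{\rm in}-F^N(0)\|_s\le\varepsilon^{N-1}.\tag{1.3}$$
*For every such datum, (1.1) has a unique solution $F\in X^s_T$. It is nonnegative, and $\|F-F^N\|_{X^s_T}\le C\varepsilon^{N-3s-2}$. In particular, if $\rho^\varepsilon,u^\varepsilon,\theta^\varepsilon$ are its density, bulk velocity and temperature, then on $[0,T]$*
$$\|F-M-\varepsilon F_1\|_s+\|\rho^\varepsilon-\rho\|_{H^s}+\|\varepsilon^{-1}u^\varepsilon-u\|_{H^s}+\|\theta^\varepsilon-\theta\|_{H^s}\le C\varepsilon^2 .\tag{1.4}$$

**Theorem 2.** *Suppose the solution of (1.2) exists for all $t\ge0$, that $\theta,1/\theta,u$ and all their derivatives are bounded, and that $\int\rho u\,dx=0$. Fix $s\ge2$, take $N$ large and then $\varepsilon$ small. There are nonnegative data satisfying (1.3) with the same total mass, momentum and energy as $M(0)$. For every such datum the solution is global and nonnegative, and (1.4) holds for all $t\ge0$ with one constant $C$.*

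Theorem 2 covers arbitrarily large temperature ratios. For example, take any smooth positive $\theta(0,x_1)$ and put $u_1=\frac25\kappa\,\partial_1\theta$. Then (1.2) reduces to
$$\partial_t\rho=\partial_1(\tfrac25\kappa\theta\,\partial_1\rho),\qquad \rho(\partial_t+u_1\partial_1)u_i=\partial_1(\mu\,\partial_1u_i)\quad(i=2,3),$$
and the first momentum equation defines $\pi$. For any smooth transverse data of zero momentum, the maximum principle and classical parabolic regularity give the required bounds.

Both theorems take the fluid solution as given and concern well-prepared data. Initial layers and boundaries are not treated.

### 1.4 Method

Linearizing at a nonconstant $M$ produces the term $\varepsilon^{-1}\int\sigma\,m\cdot\nabla\theta$ in the energy identity. Here $\sigma$ and $m$ are the entropy and momentum perturbations. Collisions dissipate neither, so the plain estimate grows like $e^{Ct/\varepsilon}$.

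We use the idea of Briant [4], which builds on Mouhot and Neumann [18]: give different components different powers of $\varepsilon$ in the norm, and add mixed terms that create the missing dissipation. In [4] this is done at a global Maxwellian. Our norm has three ingredients.

1. A correction of $\sigma$ by the acoustic displacement cancels the acoustic part of the singular term.
2. The solenoidal part of $m$ enters with weight $\varepsilon^{-1}$ in $H^{-1}$. A mixed term of negative order, in the spirit of Dolbeault, Mouhot and Schmeiser [7], yields its viscous dissipation.
3. The velocity weight $(M/\theta+\varepsilon^2e^{-2a|v|^2})^{-1}$ controls large velocities. It builds a splitting like those of Caflisch [5] and Gualdani, Mischler and Mouhot [12] into the norm.

Separating acoustic and solenoidal parts is also central to the low Mach number theory of Métivier and Schochet [17] and Alazard [1].

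## 2. Preliminaries

The time interval $I$ is $[0,T]$ or $[0,\infty)$. In both cases $\theta$, $1/\theta$, $u$ and their derivatives are bounded.

### 2.1 The collision operator

Let $|\cdot|_M$ be the norm of $L^2(M^{-1}dv)$, and $|f|_{M,+}=|\langle v\rangle^{\gamma/2}f|_M$. Let $\mathbf P$ be the orthogonal projection onto $\operatorname{span}\{1,v,|v|^2\}M$. It is given by moments, so it is defined on every $H_b$. Write $f^\perp=f-\mathbf Pf$.

We use the following classical facts, which are uniform for $\theta$ in compact sets (Grad [11]; see also [13, Lemma 3]). The operator $Q$ commutes with translations and orthogonal maps of $v$, and $\mathbf PQ=0$. The operator $\mathcal L=\nu-K$ is self-adjoint in $L^2(M^{-1})$, with $\nu\simeq\langle v\rangle^\gamma$, $\mathcal L\mathbf P=0$, and
$$(\mathcal Lf,f)_M\ge c|f^\perp|^2_{M,+}.\tag{2.1}$$
The kernels of $K$ and $Q^+(M,\cdot)$ are bounded by $CM^{1/2}(v)\,\mathsf k_{1/(8\theta)}(v,w)\,M^{-1/2}(w)$, where for $c>0$
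$$\mathsf k_c=\big(|v-w|+|v-w|^{-1}\big)\exp\Big(-c|v-w|^2-c\frac{(|v|^2-|w|^2)^2}{|v-w|^2}\Big),\qquad \int\mathsf k_c\,dw\le\frac{C_c}{\langle v\rangle}.$$

**Lemma 1.** *(a) For $b>0$,*
$$|Q^\pm(f,g)|_{b,-}\le C\big(|f|_b|g|_{b,+}+|f|_{b,+}|g|_b\big).$$
*(b) If $0<2b\theta<1$, then $K$ and $Q^+(M,\cdot)$ are compact on $H_b$, and $K$ maps $H_b$ boundedly to $e^{-b|v|^2}L^\infty$. Moreover, for some $c,C,r>0$,*
$$(\mathcal Lf,f)_b\ge c|f|_{b,+}^2-C|\mathbf 1_{|v|\le r}f|_b^2 .$$
*The constants are locally uniform in $(b,\theta)$.*

*Proof.* (a) Put $\tilde f=e^{b|v|^2}f$. Conservation of energy gives $e^{b|v|^2}f'g'_*=e^{-b|v_*|^2}\tilde f'\tilde g'_*$. By Cauchy–Schwarz,
$$\langle v\rangle^{-\gamma}\Big|e^{b|v|^2}\iint\mathfrak Bf'g_*'\Big|^2\le C\iint\mathfrak B|\tilde f'\tilde g_*'|^2 .$$
Integrate in $v$, exchange pre- and post-collisional variables, and use $\mathfrak B\le C(\langle v\rangle^\gamma+\langle v_*\rangle^\gamma)$. The loss term is treated in the same way, without the change of variables.

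(b) Conjugation by $e^{b|v|^2}$ gives kernels bounded by $C\mathsf k_{1/(8\theta)}\exp((b-\frac1{4\theta})(|v|^2-|w|^2))$. By the arithmetic–geometric mean inequality this is at most $C\mathsf k_c$, with
$$c=\tfrac1{8\theta}-\tfrac12\big|b-\tfrac1{4\theta}\big|>0 .$$
By Schur's test, the operators are norm limits of their Hilbert–Schmidt truncations to $\{|v|,|w|\le n,\ |v-w|\ge1/n\}$. The $L^\infty$ bound follows from $\sup_v\int\mathsf k_c^2\,dw<\infty$. Finally, symmetry of $\mathsf k_c$ gives $|(Kf,f)_b|\le C\int\langle v\rangle^{-1}\tilde f^2$, and $\nu$ dominates $C\langle v\rangle^{-1}$ for large $|v|$. ∎

Let $\mathcal S$ be the class of functions $f(t,x,v)$ for which all the seminorms
$$[f]_{k,\delta}(t)=\max_{|\alpha|\le k}\ \operatorname*{ess\,sup}_{x,v}\ e^{-\delta|v|^2}M^{-1}|\partial_{t,x}^\alpha f|,\qquad k\ge0,\ \delta>0,$$
are bounded on $I$. When $I=[0,\infty)$, we say that $f$ *decays* if each seminorm tends to zero exponentially. For functions of $(t,x)$, the same word refers to the sup norms of all derivatives.

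**Lemma 2.** *The class $\mathcal S$ is preserved by $\partial_{t,x}$, multiplication by $v$, $\mathbf P$, $Q$, and $g\mapsto\mathcal L^{-1}g^\perp$. Each seminorm of the result at time $t$ is bounded by seminorms of the arguments at time $t$. In particular the result decays if one argument does.*

*Proof.* Only the last two operations need proof. If $|f|,|g|\le e^{-b|v|^2}$, then $|Q(f,g)|\le C\langle v\rangle e^{-b|v|^2}$. Taking $b$ close to $1/(2\theta)$ at each point and using the Leibniz rule settles $Q$.

Let $\frac14<b\theta<\frac12$. The map $\mathcal L+\mathbf P:H_b^+\to H_b^-$ is the isomorphism $\nu$ plus a compact operator. It is injective by (2.1), hence invertible. By Lemma 1(a) it depends smoothly on $\theta$. So for $g=g^\perp\in\mathcal S$, the function $f=\mathcal L^{-1}g=(\mathcal L+\mathbf P)^{-1}g$ is locally smooth in $(t,x)$ with values in $H_b^+$, with bounds in terms of $g$. Differentiating,
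$$\nu\,\partial^\alpha f=K\partial^\alpha f+\partial^\alpha g+2\sum_{\beta<\alpha}\tbinom\alpha\beta Q(\partial^{\alpha-\beta}M,\partial^\beta f).$$
The pointwise bounds follow from Lemma 1(b) by induction on $|\alpha|$, since $b$ may be taken arbitrarily close to $1/(2\theta)$. They are uniform because $\theta$ ranges in a compact set. ∎

Thus $\hat A$, $\hat B$ and their $(t,x)$-derivatives are $O(e^{\delta|v|^2})$ for every $\delta>0$. By symmetry, $\hat B$ is even in $v$ and annihilates radial functions. Self-adjointness with density, and isotropy, give
$$\langle\hat B,\mathcal Lf\rangle=\langle B,f\rangle\quad(f\in H_a^+),\qquad \langle\hat B,M\,v\otimes v:\nabla m\rangle=\eta\,\mathbb Dm .\tag{2.2}$$

### 2.2 Vector fields

For functions of $x$, $\|\cdot\|$ is the $L^2$ norm. Let $\mathbb P$ be the Leray projection, acting as the identity on constants. Let $\Delta_\theta^{-1}f$ be the mean-zero solution $p$ of $\operatorname{div}(\theta\nabla p)=f-\bar f$, where $\bar f$ is the mean of $f$. This operator maps $H^{k-1}$ to $H^{k+1}$ for $k\ge0$.

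If $z=\mathbb Pm$, then $m-z$ is a gradient. Hence
$$m=\mathcal Wz+\nabla\Delta_\theta^{-1}\operatorname{div}(\theta m),\qquad \mathcal Wz:=z-\nabla\Delta_\theta^{-1}(z\cdot\nabla\theta),\qquad \|\mathcal Wz-z\|\le C\|z\|_{H^{-1}}.\tag{2.3}$$
For scalar functions $w$ and $p$ we have $\operatorname{div}(w(\nabla^2p)^\circ)=\frac23\nabla(w\Delta p)+(\nabla^2p-\Delta p\,\mathrm{Id})\nabla w$. Therefore
$$\mathbb P\operatorname{div}\big(w(\nabla^2p)^\circ\big)=\mathbb P\big[(\nabla^2p-\Delta p\,\mathrm{Id})\nabla w\big].\tag{2.4}$$
The right side contains only two derivatives of $p$. Note that $\mathbb D\nabla p=2(\nabla^2p)^\circ$.

## 3. The Hilbert expansion

**Proposition 3.** *There are $F_k\in\mathcal S$ of parity $(-1)^k$ in $v$, with $F_0,F_1$ as above and $F_{-1}=0$, such that*
$$\mathcal LF_k=G_k:=-\partial_tF_{k-2}-v\cdot\nabla F_{k-1}+\sum_{i=1}^{k-1}Q(F_i,F_{k-i}),\qquad k\ge1.\tag{3.1}$$
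*Under the hypotheses of Theorem 2, $\theta-\theta_\infty$ decays for a constant $\theta_\infty$, and each $F_k$ with $k\ge1$ decays and has zero total mass, momentum and energy.*

*Proof.* Equation (3.1) means $F_k^\perp=\mathcal L^{-1}G_k^\perp$ and $\mathbf PG_k=0$. It holds for $k=1$, because $v\cdot\nabla M=\theta^{-2}MA\cdot\nabla\theta$. Put
$$n_j=\langle1,F_{2j}\rangle,\quad e_j=\langle\tfrac12|v|^2,F_{2j}\rangle,\quad m_j=\langle v,F_{2j+1}\rangle,\quad q_j=\langle A,F_{2j+1}\rangle,$$
and $\Sigma_j=\langle B,F_{2j+2}\rangle=\langle\hat B,G_{2j+2}\rangle$. By parity, the conditions $\mathbf PG_{2j+2}=\mathbf PG_{2j+3}=0$ are
$$\begin{gathered}\partial_tn_j+\operatorname{div}m_j=0,\qquad \partial_te_j+\operatorname{div}(\tfrac52\theta m_j+q_j)=0,\\ \partial_tm_j+\tfrac23\nabla e_{j+1}+\operatorname{div}\Sigma_j=0 .\end{gathered}\tag{3.2}$$

**The case $j=0$.** Here $n_0=\rho$, $e_0=\frac32$, $m_0=\rho u$ and $q_0=-\kappa\nabla\theta$. We compute $\Sigma_0$ by Galilean invariance, as in [2, 10]. Put $Z=-u\cdot\nabla_v$ and $f_h=f(\cdot-hu)$, so that $F_1=ZM+F_1^\perp$.

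Differentiating $Q(M_h,M_h)=0$ twice gives $Q(ZM,ZM)=\frac12\mathcal LZ^2M$. Hence $\langle\hat B,Q(ZM,ZM)\rangle=\rho(u\otimes u)^\circ$.

For $f=F_1^\perp$, translation invariance gives $2Q(M_h-M,f_h)=\mathcal Lf_h-(\mathcal Lf)_h$. Also $\langle\hat B,\mathcal Lf_h\rangle=\langle B,f_h\rangle=0$, since $f$ is odd and $\langle v,f\rangle=0$. Dividing by $h$ and letting $h\to0$, we get
$$\langle\hat B,2Q(ZM,F_1^\perp)\rangle=\langle\hat B,Z(v\cdot\nabla M)\rangle .$$
Finally,
$$Z(v\cdot\nabla M)-v\cdot\nabla(ZM)=-u\cdot\nabla M-\theta^{-1}M\,v\otimes v:\nabla u,$$
and both $u\cdot\nabla M$ and $\partial_tM$ are radial. So $\Sigma_0=\rho(u\otimes u)^\circ-\mu\mathbb Du+\tau$. Thus (3.2) for $j=0$ is exactly (1.2), if we take $\frac23e_1$ to be $\pi+\frac13\rho|u|^2$ minus its mean.

**Decay of the fluid solution.** Assume the hypotheses of Theorem 2, and let $1/\theta_\infty$ be the conserved mean of $\rho$. From (1.2),
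$$\frac12\frac d{dt}\int\rho(\theta-\theta_\infty)^2=-\frac25\int\kappa|\nabla\theta|^2,\qquad \frac12\frac d{dt}\int\rho|u|^2+\frac12\int\mu|\mathbb Du|^2=\int(\pi\operatorname{div}u+\tau:\nabla u).$$
Since $\int\rho(\theta-\theta_\infty)=0$, Poincaré's inequality gives exponential decay of $\theta-\theta_\infty$ in $L^2$. Interpolation with the assumed bounds extends this to all derivatives. As $\nabla\pi$ is bounded, the right side of the second identity is then exponentially small. Using $\|\mathbb Du\|^2\ge2\|\nabla u\|^2$ and $\int\rho u=0$, we find that $u$ decays. Hence so do $F_1$, $F_2^\perp$ and $e_1$.

**The case $j\ge1$.** Suppose that $F_0,\dots,F_{2j-1}$, and therefore $F_{2j}^\perp$, are constructed, together with $e_j$ of mean zero. Terms determined by these are called *known*. In the setting of Theorem 2, the known terms below decay by induction.

Write $n=n_j$ and $m=m_j$. The radial function $\Phi=\frac12(5\theta-|v|^2)M$ has mass $1$ and energy $0$, and $v\Phi=-AM$. Thus
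$$F_{2j}=n\Phi+\text{known},\qquad F_{2j+1}=(m\cdot v)M+M\hat A\cdot\nabla n+n\Psi+\text{known},$$
where $\Psi=\mathcal L^{-1}(2Q(F_1,\Phi)-v\cdot\nabla\Phi)^\perp$. Consequently
$$q_j=\kappa\theta^2\nabla n+\langle A,\Psi\rangle n+\text{known}.$$
The functions $\partial_t(n\Phi)$ and $Q(\mathbf PF_2,\mathbf PF_{2j})$ are radial and do not contribute to $\Sigma_j$. This removes the only nonlinear term, which occurs when $j=1$. We obtain
$$\begin{aligned}\Sigma_j&=\langle\hat B,\,-v\cdot\nabla F_{2j+1}+2Q(F_1,F_{2j+1})+2nQ(F_2^\perp,\Phi)\rangle+\text{known}\\&=-\eta\,\mathbb Dm+\tau_3(\theta)(\nabla^2n)^\circ+\ell(m,n,\nabla n)+\text{known}.\end{aligned}$$
Here $\tau_3$ is smooth, and $\ell$ is linear with smooth bounded coefficients. Each of these coefficients involves $\nabla\theta$, $F_1$, $\Psi$ or $F_2^\perp$, so it decays in the setting of Theorem 2.

Let $z=\mathbb Pm$ and $d=\frac25\kappa\theta>0$. By (2.3), the second equation of (3.2) is equivalent to
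$$m=z-\nabla(dn)+\nabla\Delta_\theta^{-1}\Big[\operatorname{div}\big(n\theta\nabla d-\tfrac25n\langle A,\Psi\rangle\big)-z\cdot\nabla\theta\Big]+\text{known}.$$
Insert this into $\partial_tn=-\operatorname{div}m$ and $\partial_tz=-\mathbb P\operatorname{div}\Sigma_j$, and apply (2.4) to the Hessian terms. With $U_k^2=\|n\|_{H^{k+1}}^2+\|z\|_{H^k}^2$, we get a linear system
$$\partial_tn-d\Delta n=f_1,\qquad \partial_tz-\mathbb P\operatorname{div}(\eta\mathbb Dz)=f_2,\qquad \|f_1\|_{H^k}+\|f_2\|_{H^{k-1}}\le\omega_k(t)(1+U_k)$$
for all $k\ge1$. The function $\omega_k$ is bounded, and is exponentially small in the setting of Theorem 2. We choose it also to bound the derivatives of $d$ and $\eta$ arising in commutators.

Take $n(0)=0$ and $z(0)=0$. The equations are in divergence form, so the means stay zero. The $H^{k+1}\times H^k$ energy estimate and Poincaré's inequality give
$$\frac d{dt}U_k^2+cU_{k+1}^2\le C\omega_k^2(1+U_k^2).$$
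Fourier–Galerkin approximation therefore yields a smooth solution on $I$. In the setting of Theorem 2 it decays; time derivatives are controlled through the equations.

The gradient part of the last equation of (3.2) now defines $e_{j+1}$, with mean zero. By Lemma 2 the induction is complete. ∎

## 4. The linear estimate

Write $F^N=M+\varepsilon F_1+\varepsilon^2G$, and let
$$\mathcal AR=\varepsilon^{-1}v\cdot\nabla R+\varepsilon^{-2}\mathcal LR-2\varepsilon^{-1}Q(F_1+\varepsilon G,R)$$
be the linearization of (1.1) at $F^N$. We have $G=F_2+O_N(\varepsilon)$ in every seminorm of $\mathcal S$. Hence, **for $\varepsilon\le\varepsilon_0(N,s)$, the constants in this section are independent of $\varepsilon$, of $N$, and of the times in $I$.**

By Lemma 1, there is $\Lambda$ such that for small $\varepsilon$
$$(\mathcal AR,R)_{L^2(H_a)}\ge c\varepsilon^{-2}\|R\|_{0,+}^2-\Lambda\varepsilon^{-2}\|\mathbf 1_{|v|\le r}R\|_0^2 .\tag{4.1}$$
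For $S\in Y_T^0$, the Cauchy problem for $\partial_tR+\mathcal AR=S$ is uniquely solvable in $X^0_T$. Indeed, one inverts $\partial_t+\varepsilon^{-1}v\cdot\nabla+\varepsilon^{-2}\nu$ along characteristics and iterates. The operator $K$ is bounded, and the last term of $\mathcal A$ is $O(\varepsilon)$ relative to $\varepsilon^{-2}\nu:H_a^+\to H_a^-$.

The following estimate is the core of the paper.

**Proposition 4.** *For small $\varepsilon$, solutions of $\partial_tR+\mathcal AR=0$ satisfy*
$$\|R(t)\|_0\le C\varepsilon^{-1}e^{C(t-t_0)}\|R(t_0)\|_0,\qquad t\ge t_0 .$$

*Proof.* Define
$$W=\frac M\theta+\varepsilon^2e^{-2a|v|^2},\qquad \varphi=\frac RW,\qquad g=\frac M\theta\varphi,\qquad h=\varepsilon^2e^{-2a|v|^2}\varphi .$$
Then $R=g+h$. For any linear operator $\mathcal T$ acting in $v$,
$$\int\varphi\,\mathcal TR\,dv=\theta(\mathcal Tg,g)_M+\varepsilon^{-2}(\mathcal Th,h)_a .\tag{4.2}$$
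Put
$$\mathcal N^2=\iint\frac{R^2}W=\int\big(\theta|g|_M^2+\varepsilon^{-2}|h|_a^2\big)dx,\qquad \mathcal D^2=\varepsilon^{-2}\int\big(|g^\perp|_{M,+}^2+\varepsilon^{-2}|h|_{a,+}^2\big)dx .$$
The choice of $a$ gives $Me^{2a|v|^2}\le Ce^{-c|v|^2}$. Together with $R^\perp=g^\perp+h^\perp$, this yields
$$\begin{gathered}c\|R\|_0\le\mathcal N\le\varepsilon^{-1}\|R\|_0,\qquad \|h\|_0\le\varepsilon\mathcal N,\\ \|R^\perp\|_{0,+}\le C\varepsilon\mathcal D,\qquad \|R\|_{0,+}\le C(\mathcal N+\varepsilon\mathcal D).\end{gathered}\tag{4.3}$$
We use the moments
$$n=\langle1,R\rangle,\quad m=\langle v,R\rangle,\quad e=\langle\tfrac12|v|^2,R\rangle,\quad \sigma=e-\tfrac52\theta n,\quad z=\mathbb Pm,$$
$$q=\langle A,R\rangle,\qquad \Sigma=\langle B,R\rangle,\qquad Y=\langle\hat B,R\rangle .$$
All are $O(\mathcal N)$ in $L^2$. The last three depend only on $R^\perp$, so
$$\|q\|+\|\Sigma\|+\|Y\|\le C\varepsilon\mathcal D .\tag{4.4}$$
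The conservation laws give
$$\begin{gathered}\varepsilon\partial_te=-\operatorname{div}(\tfrac52\theta m+q),\qquad \varepsilon\partial_tz=-\mathbb P\operatorname{div}\Sigma,\\ \varepsilon\partial_t\sigma=-\tfrac52m\cdot\nabla\theta-\operatorname{div}q-\tfrac52\varepsilon n\,\partial_t\theta .\end{gathered}\tag{4.5}$$

The computations below are valid for $R\in X^0_T$. Both $W^{-1}$ and $(\partial_t+\varepsilon^{-1}v\cdot\nabla)W^{-1}$ are bounded by $C_\varepsilon e^{2a|v|^2}$, so the identity in Step 1 follows by mollifying in $x$ and truncating in $v$. Each product differentiated in Steps 2 and 3 pairs an element of $L^2_tL^2\cap H^1_tH^{-1}$ with an element of $L^2_tH^1\cap H_t^1L^2$.

**Step 1. The kinetic energy identity.** Since $\partial_\theta W=\theta^{-2}M(\frac{|v|^2}{2\theta}-\frac72)$,
$$\begin{aligned}\frac12\frac d{dt}\mathcal N^2={}&-\varepsilon^{-2}\iint\varphi\,\mathcal LR+2\varepsilon^{-1}\iint\varphi\,Q(F_1+\varepsilon G,R)\\&-\frac1{2\varepsilon}\iint\frac{g^2}M\Big(\frac{|v|^2}{2\theta}-\frac72\Big)(v\cdot\nabla\theta+\varepsilon\partial_t\theta).\end{aligned}$$

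On $|v|\le r$ we have $|h|\le C\varepsilon^2|g|$. By (4.2), (2.1) and Lemma 1(b), the first term is therefore at most $-c\mathcal D^2+C\mathcal N^2$.

By (4.2), $\mathbf PQ=0$, and Lemma 1(a) with $b=1/(4\theta)$ and $b=a$, the second term is at most
$$C\varepsilon^{-1}\int\big(|g|_{M,+}|g^\perp|_{M,+}+\varepsilon^{-2}|h|^2_{a,+}\big)dx\le C\mathcal N\mathcal D+C\varepsilon\mathcal D^2 .$$

In the third term, expand $g=\mathbf Pg+g^\perp$. The cross term is $O(\mathcal N\mathcal D)$. The term quadratic in $g^\perp$ is bounded by $C\varepsilon^{-1}\iint\langle v\rangle^3(g^\perp)^2/M$. The region $\langle v\rangle\le\varepsilon^{-1/6}$ contributes at most $C\varepsilon^{1/2}\mathcal D^2$. On the complement use $(g^\perp)^2\le2g^2+2(\mathbf Pg)^2$ and
$$\frac{g^2}M\le C\varepsilon^{-2}e^{-c|v|^2}\frac{R^2}W,\qquad \frac{(\mathbf Pg)^2}M\le Ce^{-c|v|^2}|g|_M^2 .$$
The Gaussian factor there beats every power of $\varepsilon$, so this region contributes $O(\mathcal N^2)$.

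It remains to compute the term quadratic in $\mathbf Pg$. Let $m_g,e_g,\sigma_g$ be the moments of $g$, and write
$$\mathbf Pg=M\big[p+m_g\cdot v+\vartheta\big(\tfrac{|v|^2}{2\theta}-\tfrac52\big)\big].$$
Gaussian integration gives $e_g=\frac32p$, $\sigma_g=\frac52\vartheta-p$, and
$$\theta|\mathbf Pg|_M^2=\tfrac4{15}e_g^2+\theta|m_g|^2+\tfrac25\sigma_g^2,\qquad \int\frac{(\mathbf Pg)^2}M\Big(\frac{|v|^2}{2\theta}-\frac72\Big)v\,dv=2\sigma_gm_g .\tag{4.6}$$
By (4.3), the moments of $g$ and $R$ differ by $O(\varepsilon\mathcal N)$ in $L^2$. For small $\varepsilon$ we conclude that
$$\frac12\frac d{dt}\mathcal N^2+c\mathcal D^2\le-\frac1\varepsilon\int\sigma\,m\cdot\nabla\theta\,dx+C\mathcal N^2 .\tag{4.7}$$

**Step 2. The acoustic correction.** Set
$$\psi=-\tfrac25\Delta_\theta^{-1}e,\qquad \zeta=\tfrac52\nabla\psi\cdot\nabla\theta,\qquad\text{so that}\quad \|\psi\|_{H^2}+\|\zeta\|_{H^1}\le C\|e\| .$$
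The field $\nabla\psi$ is the acoustic displacement. By (4.5),
$$\partial_t\psi=\varepsilon^{-1}\Delta_\theta^{-1}\operatorname{div}(\theta m+\tfrac25q)-\Delta_\theta^{-1}\operatorname{div}(\partial_t\theta\,\nabla\psi).$$
Hence $\|\partial_t\psi\|_{H^1}\le C\varepsilon^{-1}\mathcal N$, and (2.3) and (4.4) give
$$\varepsilon^{-1}m=\varepsilon^{-1}\mathcal Wz+\partial_t\nabla\psi+r_0,\qquad \|r_0\|\le C(\mathcal N+\mathcal D).\tag{4.8}$$
Combining this with the equation for $\sigma$,
$$\big\|\partial_t\zeta-\tfrac5{2\varepsilon}m\cdot\nabla\theta\big\|+\|\partial_t(\sigma+\zeta)\|_{H^{-1}}\le C\big(\mathcal N+\mathcal D+\varepsilon^{-1}\|z\|\big).\tag{4.9}$$

Define
$$\mathcal E_1=\mathcal N^2+\tfrac25\big(\|\sigma+\zeta\|^2-\|\sigma\|^2\big).$$
We first check that $\mathcal E_1\simeq\mathcal N^2$. The upper bound is clear. By (4.6) and $\|\zeta\|\le C\|e\|$,
$$\mathcal E_1\ge\tfrac4{15}\|e\|^2+\tfrac25\|\sigma+\zeta\|^2-C\varepsilon\mathcal N^2\ge c\|\sigma\|^2-C\varepsilon\mathcal N^2 .$$
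Thus $\mathcal N^2\le\mathcal E_1+\frac25\|\sigma\|^2\le C\mathcal E_1+C\varepsilon\mathcal N^2$, which proves the lower bound. No smallness of $\nabla\theta$ is used.

By (4.9),
$$\begin{aligned}\frac12\frac d{dt}(\mathcal E_1-\mathcal N^2)&=\frac25\int\sigma\,\partial_t\zeta+\frac25\int\zeta\,\partial_t(\sigma+\zeta)\\&=\frac1\varepsilon\int\sigma\,m\cdot\nabla\theta+O\big(\mathcal N(\mathcal N+\mathcal D+\varepsilon^{-1}\|z\|)\big).\end{aligned}$$
The singular term cancels the one in (4.7), and we obtain
$$\frac d{dt}\mathcal E_1+c\mathcal D^2\le C\mathcal N\big(\mathcal N+\varepsilon^{-1}\|z\|\big).\tag{4.10}$$

**Step 3. Dissipation of the solenoidal momentum.** Test the equation against $\hat B$ and use (2.2):
$$\varepsilon^{-2}\Sigma=-\partial_tY+\varepsilon^{-1}\langle\hat B,\,2Q(F_1,R)-v\cdot\nabla R\rangle+\langle\partial_t\hat B,R\rangle+2\langle\hat B,Q(G,R)\rangle .$$
The last two terms are $O(\mathcal N+\mathcal D)$ in $L^2$. In the term of order $\varepsilon^{-1}$, write $R=R_{\rm ev}+(m\cdot v)M+R^\perp$, where $R_{\rm ev}$ is the even part of $\mathbf PR$.

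- The part $R_{\rm ev}$ contributes nothing, because $\hat B$ is even while $F_1$ and $v$ are odd.
- The part $R^\perp$ contributes $O(\mathcal D)$ in $H^{-1}$, by (4.3).
- By (2.2), the part $(m\cdot v)M$ contributes $-\varepsilon^{-1}(\eta\mathbb Dm+\mathcal Cm)$. Here $\mathcal C(t,x)$ is a smooth linear map from vectors to matrices, independent of $\varepsilon$.

Put $\mathcal Vf=\mathbb P\operatorname{div}(\eta\mathbb Df+\mathcal Cf)$. The equation for $z$ becomes
$$\partial_t\big(\varepsilon^{-1}z-\mathbb P\operatorname{div}Y\big)=\mathcal V(\varepsilon^{-1}m)+r_1,\qquad \|r_1\|_{H^{-2}}\le C(\mathcal N+\mathcal D).\tag{4.11}$$
By (2.4), the operators $\mathcal V\nabla$ and $(\partial_t\mathcal V)\nabla$ have order two: they map $H^{k+2}$ to $H^k$ for every integer $k$. Define the divergence-free field
$$y=\varepsilon^{-1}z-\mathcal V\nabla\psi .$$
By (4.4), (4.5) and the bounds on $\psi$,
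$$\|y-\varepsilon^{-1}z\|\le C\mathcal N,\qquad \|\partial_ty\|_{H^{-1}}\le C\varepsilon^{-1}(\mathcal N+\mathcal D).\tag{4.12}$$
Insert (4.8) into (4.11). The term $\mathcal V\partial_t\nabla\psi$ is absorbed into $\partial_ty$, leaving
$$\partial_t(y-\mathbb P\operatorname{div}Y)=\mathcal V\mathcal Wy+r_2,\qquad r_2=r_1+\mathcal Vr_0+\mathcal V\mathcal W\mathcal V\nabla\psi-(\partial_t\mathcal V)\nabla\psi .\tag{4.13}$$
Since $\mathcal V$ maps $L^2$ to $H^{-2}$, we have $\|r_2\|_{H^{-2}}\le C(\mathcal N+\mathcal D)$.

Let $\chi=(1-\Delta)^{-1}y$, and define
$$\mathcal E_2=\frac12\|y\|_{H^{-1}}^2+\int Y:\nabla\chi=\int\big(\tfrac12y-\mathbb P\operatorname{div}Y\big)\cdot\chi .$$
By (4.13),
$$\frac d{dt}\mathcal E_2=\int\mathcal V\mathcal Wy\cdot\chi+\int r_2\cdot\chi+\int Y:\nabla\partial_t\chi .$$
The second term is at most $C(\mathcal N+\mathcal D)\|y\|$. The third is at most $C\mathcal D(\mathcal N+\mathcal D)$, by (4.4) and (4.12).

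In the first term, integrate by parts. Since $\operatorname{div}\chi=0$, we have $\operatorname{div}\mathbb D\chi=\Delta\chi=\chi-y$. With the bound in (2.3), this gives
$$\int\mathcal V\mathcal Wy\cdot\chi=\int\mathcal Wy\cdot\operatorname{div}(\eta\mathbb D\chi)-\int\mathcal C\mathcal Wy:\nabla\chi=-\int\eta|y|^2+O\big(\|y\|\,\|y\|_{H^{-1}}\big).$$
Therefore
$$\frac d{dt}\mathcal E_2+c\|y\|^2\le C\big(\|y\|_{H^{-1}}^2+\mathcal N^2+\mathcal D^2\big).\tag{4.14}$$

**Step 4. Conclusion.** Let $\mathcal E=\lambda\mathcal E_1+\mathcal E_2$, with $\lambda$ a large constant. Since $|\int Y:\nabla\chi|\le C\mathcal N\|y\|_{H^{-1}}$,
$$\mathcal E\simeq\mathcal N^2+\|y\|^2_{H^{-1}}\simeq\mathcal N^2+\varepsilon^{-2}\|z\|_{H^{-1}}^2 .$$
Add $\lambda$ times (4.10) to (4.14). For large $\lambda$, the term $C\mathcal D^2$ is absorbed. By (4.12) and Young's inequality, $\lambda C\mathcal N\varepsilon^{-1}\|z\|\le c\|y\|^2+C_\lambda\mathcal N^2$. Hence $\frac d{dt}\mathcal E\le C\mathcal E$. By (4.3),
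$$c\|R\|_0^2\le\mathcal E\le C\varepsilon^{-2}\|R\|_0^2,$$
and Grönwall's lemma completes the proof. ∎

**Corollary 5.** *For integers $s\ge0$, the solution of $\partial_tR+\mathcal AR=S$ on $[0,T]\subset I$ satisfies*
$$\|R\|_{X^s_T}\le\Gamma\big(\|R(0)\|_s+\|S\|_{Y_T^s}\big),\qquad \Gamma=C_s\,\varepsilon^{-1-3s}e^{C_sT}.$$

*Proof.* Let $R_1$ solve
$$\partial_tR_1+\mathcal AR_1+\Lambda\varepsilon^{-2}\mathbf 1_{|v|\le r}R_1=S .\tag{4.15}$$
By (4.1),
$$\sup_t\|R_1\|_0^2+\varepsilon^{-2}\int\|R_1\|_{0,+}^2\,dt\le C\big(\|R_1(0)\|_0^2+\varepsilon^2\|S\|^2_{Y_T^0}\big).\tag{4.16}$$
Take $R_1(0)=0$. Then $R-R_1$ has source $\Lambda\varepsilon^{-2}\mathbf 1_{|v|\le r}R_1$, whose norm in $L^2_{t,x}(H_a)$ is at most $C\|S\|_{Y^0_T}$. Duhamel's formula and Proposition 4 bound $\sup_t\|R\|_0$. Then (4.1) bounds $\int\|R\|_{0,+}^2dt$. This proves the case $s=0$.

For $|\alpha|=s$, the function $\partial_x^\alpha R$ solves the same equation with source
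$$\partial_x^\alpha S+2\varepsilon^{-2}\sum_{\beta<\alpha}\tbinom\alpha\beta Q(\partial_x^{\alpha-\beta}F^N,\partial_x^\beta R).$$
The second term is at most $C\varepsilon^{-2}\|R\|_{X_T^{s-1}}$ in $Y_T^0$. So each derivative costs a factor $C\varepsilon^{-3}e^{CT}$. Difference quotients justify the differentiation. ∎

## 5. Proof of Theorem 1

**Existence and uniqueness.** By (3.1), the residual
$$E=\partial_tF^N+\varepsilon^{-1}v\cdot\nabla F^N-\varepsilon^{-2}Q(F^N,F^N)$$
satisfies $\|E(t)\|_s\le C_N\varepsilon^{N-1}$ on $I$. The function $F=F^N+R$ solves (1.1) exactly when
$$\partial_tR+\mathcal AR=\varepsilon^{-2}Q(R,R)-E .$$
For $s\ge2$, Lemma 1(a) and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
$$\|Q(R,R')\|_{Y_T^s}\le C\|R\|_{X^s_T}\|R'\|_{X_T^s},\tag{5.1}$$
with $C$ independent of $T$.

Let $\delta_\varepsilon=C_N\varepsilon^{N-1}\sqrt{1+T}$, which bounds $\|R(0)\|_s+\|E\|_{Y^s_T}$. By Corollary 5 and (5.1), the Picard map is a contraction on the ball of radius $2\Gamma\delta_\varepsilon$ in $X_T^s$ as soon as
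$$\varepsilon^{-2}\Gamma^2\delta_\varepsilon\le c_0,\tag{5.2}$$
for a fixed $c_0>0$. For fixed $T$, the left side is $O(\varepsilon^{N-6s-5})$, so (5.2) holds for small $\varepsilon$. The radius is $O(\varepsilon^{N-3s-2})$.

For any other solution in $X_T^s$, the continuous function $\xi(t)=\|R\|_{X_t^s}$ satisfies $\xi(0)\le\delta_\varepsilon$ and $\xi\le\Gamma(\delta_\varepsilon+C\varepsilon^{-2}\xi^2)$. So that solution stays in the same ball, and coincides with ours.

**The estimate (1.4).** We now have
$$\|F-M-\varepsilon F_1-\varepsilon^2F_2\|_s\le C\varepsilon^3 .\tag{5.3}$$
By parity, the mass, momentum and energy densities of $F$ are $\rho+O(\varepsilon^2)$, $\varepsilon\rho u+O(\varepsilon^3)$ and $\frac32+O(\varepsilon^2)$ in the algebra $H^s$. This gives (1.4).

**Nonnegative data.** For a large constant $L$, take
$$F_{\rm in}=M(0)+\mathbf 1_{\{|v|^2\le L\log(1/\varepsilon)\}}\,(F^N-M)(0).$$
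The definition of $\mathcal S$ with $\delta=1/(2L)$ gives $|F^N-M|\le C\varepsilon^{1/2}M$ on the indicated set. So $F_{\rm in}\ge M(0)/2$ for small $\varepsilon$. Also $e^{a|v|^2}|\partial_x^\alpha F_k|\le Ce^{-c|v|^2}$, so the discarded tail is $O(\varepsilon^N)$ in $\|\cdot\|_s$ if $L$ is large. Thus (1.3) holds.

**Propagation of positivity.** Let $F_-=\max(-F,0)$. Since $\sup_x|F-M|_a\le C\varepsilon$, the collision frequency of $F$ is at least $c\langle v\rangle^\gamma$. Moreover,
$$-Q^+(F,F)\le2Q^+(M,F_-)+2Q^+(|F-M|,F_-).$$
Test (1.1) against $-e^{2a|v|^2}F_-$ and use Lemma 1:
$$\frac{\varepsilon^2}2\frac d{dt}\|F_-\|_0^2+c\|F_-\|_{0,+}^2\le C\|F_-\|_0^2+C\varepsilon\|F_-\|^2_{0,+}+C\|F-M\|_{2,+}\|F_-\|_0\|F_-\|_{0,+}.$$
Since $\|F-M\|_{2,+}\in L^2(0,T)$ and $F_-(0)=0$, the inequalities of Young and Grönwall give $F_-=0$. ∎

## 6. Proof of Theorem 2

Let $M_\infty$ be the Maxwellian $M$ at temperature $\theta_\infty$. By Proposition 3, $F^N$, $M$ and $M_\infty$ have the same total mass, momentum and energy. To obtain admissible data, add to the datum of Section 5 a combination of the functions $\mathbf 1_{|v|\le1}\{1,v,|v|^2\}$, with coefficients $O(\varepsilon^N)$, that restores these five quantities. This preserves positivity and (1.3).

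**Up to a logarithmic time.** By Proposition 3 there is $L_0$, independent of $N$, such that
$$\|M-M_\infty\|_s+\sum_{k=1}^4\|F_k\|_s\le C\varepsilon^5\qquad\text{for }t\ge T_\varepsilon:=L_0\log(1/\varepsilon).\tag{6.1}$$
On $[0,T_\varepsilon]$, Corollary 5 holds with $\Gamma\le C\varepsilon^{-p}$, where $p$ is independent of $N$. Choose $N\ge2p+7$. Then (5.2) holds for small $\varepsilon$, and $2\Gamma\delta_\varepsilon\le\varepsilon^5$. So the solution exists on $[0,T_\varepsilon]$, satisfies (5.3) there, and
$$\|F(T_\varepsilon)-M_\infty\|_s\le C\varepsilon^5 .\tag{6.2}$$

**After that time.** Let $\mathcal L_\infty=-2Q(M_\infty,\cdot)$ and $\mathcal A_\infty=\varepsilon^{-1}v\cdot\nabla+\varepsilon^{-2}\mathcal L_\infty$. Let $\Pi$ be the projection $\mathbf P$ at $M_\infty$, followed by the average in $x$. We use the classical Fourier-mode estimate at a global Maxwellian,
$$\big\|e^{-t(i\xi\cdot v+\mathcal L_\infty)}\big\|_{L^2(M_\infty^{-1})\to L^2(M_\infty^{-1})}\le C\exp\Big(-\frac{c|\xi|^2t}{1+|\xi|^2}\Big),\qquad \xi\in\mathbb R^3;$$
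see [8, §1.4 and the proof of Theorem 1.1]. Apply it at time $t/\varepsilon^2$ with $\xi=\varepsilon k$, $k\in\mathbb Z^3\setminus\{0\}$, and use (2.1) for $k=0$. This gives
$$\|e^{-t\mathcal A_\infty}(1-\Pi)\|\le Ce^{-ct}\quad\text{on }L^2(M_\infty^{-1}dx\,dv),\tag{6.3}$$
uniformly in $\varepsilon\le1$.

We claim that if $\partial_tR+\mathcal A_\infty R=S$, with $\Pi R(0)=0$ and $\Pi S=0$, then
$$\|R\|_{X^s_\infty}\le C\varepsilon^{-1}\big(\|R(0)\|_s+\|S\|_{Y^s_\infty}\big).\tag{6.4}$$
Derivatives in $x$ commute with the equation, so it suffices to take $s=0$. Let $R_1$ solve (4.15) with $\mathcal A_\infty$ in place of $\mathcal A$, and with $R_1(0)=R(0)$. It obeys (4.16).

The difference $R_2=R-R_1$ has zero initial value and source $\Lambda\varepsilon^{-2}\mathbf 1_{|v|\le r}R_1$. This source has bounded support in $v$, so its norm in $L^2_tL^2(M_\infty^{-1}dx\,dv)$ is bounded by the right side of (6.4). By (6.3) and Young's convolution inequality, the same bound holds for $(1-\Pi)R_2$ in $(L_t^2\cap L_t^\infty)L^2(M_\infty^{-1}dx\,dv)$. Finally, $L^2(M_\infty^{-1})\subset H_a^+$ and $\Pi R_2=-\Pi R_1$. This proves (6.4).

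For $t\ge T_\varepsilon$, the function $R=F-M_\infty$ must solve $\partial_tR+\mathcal A_\infty R=\varepsilon^{-2}Q(R,R)$. Conservation gives $\Pi R(T_\varepsilon)=0$, and $\Pi Q=0$. By (6.2) and (6.4), the contraction argument of Section 5 applies on $[T_\varepsilon,\infty)$ with $\Gamma=C\varepsilon^{-1}$ and $\delta_\varepsilon=C\varepsilon^5$. It gives a unique continuation with $\sup_{t\ge T_\varepsilon}\|F-M_\infty\|_s\le C\varepsilon^4$.

By (6.1), estimate (5.3) therefore holds for all $t\ge0$, and so does (1.4). Positivity follows as in Section 5. ∎
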